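\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\Z{{\mathbb Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Hamilton decompositions of star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The star graph $\Sigma_n$ is the Cayley graph of the symmetric group generated by the transpositions $(1\,2),\dots,(1\,n)$. It has long been known to be Hamiltonian, but whether it has a Hamilton decomposition has remained open. We construct such a decomposition for every $n>2000$. The construction lifts a decomposition of $K_n$ through a tower of covering graphs, and merges the lifted cycles by local switches at each stage. It also gives Hamilton decompositions of all $(n,k)$-star graphs with $n>2000$.
\end{abstract}

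\maketitle

\section{Introduction}

Let $n,k$ be integers with $1\le k\le n-1$. The vertices of the $(n,k)$-\emph{star graph} $S_{n,k}$ are the sequences of $k$ distinct symbols from an $n$-set. The neighbours of a sequence are obtained by exchanging its first entry with another entry, or by replacing its first entry with an unused symbol; see \cite{CC}. Each $S_{n,k}$ is regular of degree $n-1$, and $S_{n,1}=K_n$. At the other extreme, $S_{n,n-1}$ is the \emph{star graph} $\Sigma_n$, the Cayley graph of the symmetric group with generators $(1\,2),\dots,(1\,n)$. It is a standard alternative to the hypercube as an interconnection network, \cite{AK}.

A \emph{Hamilton decomposition} of a regular graph is a partition of its edges into Hamilton cycles, together with one perfect matching if the degree is odd. Complete graphs and hypercubes have such decompositions; the survey \cite{ABS} covers these classical cases. Symmetry alone is not enough, since Bryant and Dean \cite{BD} found infinitely many connected Cayley graphs with no Hamilton decomposition.

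Kompel'makher and Liskovets \cite{KL} proved that $\Sigma_n$ is Hamiltonian for $n\ge3$. This settles the decomposition problem for $n=3,4$, and Hussak and Schr\"oder \cite{HS} decomposed $\Sigma_5$. For general $n$, \v{C}ada, Kaiser, Rosenfeld and Ryj\'a\v{c}ek \cite{CKRR} found $\Omega(n/\log\log n)$ edge-disjoint Hamilton cycles, and $\lfloor n/8\rfloor$ of them when $n$ is prime. Derakhshan and Hussak \cite{DH} obtained $\varphi(n)/2$ for even $n$, where $\varphi$ is Euler's function. They also showed that this is the limit of the method used there, which takes images of one cycle under certain automorphisms. To our knowledge, no Hamilton decomposition of $\Sigma_n$ was known for any $n>5$.

We prove that $\Sigma_n$, and indeed every $S_{n,k}$, has a Hamilton decomposition whenever $n>2000$; this is Theorem~\ref{main}. The finitely many orders $6\le n\le2000$ are not settled here.

Section 2 describes the graphs $S_{n,k}$ as a tower of covers of $K_n$, and introduces a switch which merges two cycles of one colour at no cost to the others. In Section 3 we build a decomposition of $K_n$ with a supply of these switches. Section 4 lifts it as far as $S_{n,n-3}$. The switches do not lift further, and the last two graphs are treated separately in Section 5.

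\section{Background}

Throughout, $t=\lfloor (n-1)/2\rfloor$. We regard a Hamilton decomposition as an edge-colouring with $t$ colours, one for each cycle. When $n$ is even there is also a perfect matching, which we do not count as a colour.

\subsection{Sliding tokens}

Let $V$ be a set of $n$ \emph{sites}. For $1\le j\le n-1$, define a graph $Y_j$ as follows. A vertex is a \emph{placement}, one object to a site, of a \emph{blank}, $j$ identical \emph{plain} tokens, and tokens labelled $j+1,\dots,n-1$. Two placements are adjacent if they differ by exchanging the blank with a token. Listing the sites of the blank and the labelled tokens shows that $Y_j\cong S_{n,n-j}$. In particular, $Y_{n-1}=K_n$ and $Y_1=\Sigma_n$.

Erasing the label $j$ is a $j$-fold covering map $Y_{j-1}\to Y_j$. So a Hamilton decomposition of $Y_j$ lifts to a colouring of $Y_{j-1}$ in which each colour is a $2$-factor, and the matching lifts to a perfect matching. Colouring the edges of $\Sigma_n$ according to the pair of symbols exchanged is also the starting point in \cite{CKRR,DH,HS}.

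Let $A$ be an oriented Hamilton cycle of $K_n$. The \emph{reading} of a placement along $A$ is the cyclic sequence of its tokens, with the blank ignored. As the blank advances along $A$, each token it meets moves back by one site, and the reading is unchanged. After $n(n-1)$ steps every token has gone once around $A$ and is back where it began. For $j\le n-2$, it follows that the $n(n-1)$ placements with a given reading form one cycle over $A$. Since $Y_{n-2}$ has only one reading, we have the following.

\begin{lemma}\label{firstlift}
Every Hamilton decomposition of $K_n$ lifts to a Hamilton decomposition of $Y_{n-2}$.
\end{lemma}

Let $X\subseteq V$, and fix the tokens outside $X$ so that only the blank and plain tokens remain for $X$. The resulting $|X|$ placements form a clique in $Y_j$, which we call a \emph{cell} on $X$. Its vertices are named by the site of the blank.

Suppose $P$ is a path in a Hamilton cycle $D$ of $Y_j$. Give names to the $j$ plain tokens at the start of $P$, and follow them as they move. Putting the label $j$ on the token $p$ defines a lift of $P$ to $Y_{j-1}$, called the \emph{sheet} of $p$. Every cycle over $D$ contains at least one of these $j$ sheets.

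\subsection{Switches}

Exchanging two colours on a $4$-cycle is a standard way to merge cycles; see for instance \cite{Stong}. We need a version which is harmless to one of the two colours.

Suppose every colour is a $2$-factor. A \emph{switch} for the colour $A$ consists of a path $ab\cdots cd$ in another colour $B$, together with edges $ac$ and $bd$ of colour $A$. The path is the \emph{spine}, and $B$ is the \emph{helper}. To \emph{flip} the switch, we give $ab,cd$ colour $A$ and $ac,bd$ colour $B$. The spine becomes $ac\cdots bd$, so the vertex sets of the cycles of $B$ do not change. If $ac$ and $bd$ were on different cycles of $A$, these cycles merge. We say that the switch \emph{joins} the cycles, or sheets, containing $ac$ and $bd$.

\begin{lemma}\label{merge}
Suppose we have a family of edge-disjoint switches such that, for every colour, the switches for that colour join its cycles into a connected graph. Then flipping some of these switches gives a Hamilton decomposition.
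\end{lemma}

\begin{proof}
For each colour, flip the switches in a spanning tree. Edge-disjointness ensures that each flip leaves the other switches intact.
\end{proof}

Our switches arise as follows.

\begin{lemma}\label{lift}
Consider a Hamilton decomposition of $Y_j$ and a cell on $\{x_0,\dots,x_m\}$ which colour $A$ traverses as $x_0x_1\cdots x_m$. Let $p_i$ be the token at $x_i$ when the blank is at $x_0$. Suppose the cell contains a switch for $A$ whose edges of colour $A$ are $x_0x_1$ and $x_{m-1}x_m$. Then, for each $x_i$ not on the spine, this switch lifts to a switch in $Y_{j-1}$ joining the sheets of $p_i$ and $p_{i+1}$. These lifts are vertex-disjoint.
\end{lemma}

\begin{proof}
Keep the label $j$ at $x_i$, and let the blank range over the sites of the spine. Only plain tokens move, so we obtain a copy of the switch. Note that $2\le i\le m-2$. The token at $x_i$ is therefore $p_i$ when the blank crosses $x_0x_1$, and $p_{i+1}$ when it crosses $x_{m-1}x_m$.
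\end{proof}

\subsection{Decompositions of complete graphs}

In Walecki's construction, \cite{ABS}, the complete graph on $\Z_{2t}$ is decomposed into the paths
$$W_i:\quad i,\ i+1,\ i-1,\ i+2,\ i-2,\ \dots,\ i+t+1,\ i+t \qquad (0\le i<t).$$
Adding $t$ reverses $W_i$. The middle edges of these paths form the perfect matching of pairs $\{x,x+t\}$, and each half of $W_i$ contains one vertex from every such pair.

We also use a case of Hilton's embedding theorem \cite{Hilton}. A short proof is included so as to cover both parities of $n$.

\begin{lemma}\label{extend}
Any $t$ edge-disjoint linear forests in $K_t$ extend to the $t$ cycles of a Hamilton decomposition of $K_n$.
\end{lemma}

\begin{proof}
First colour the other edges of $K_t$ so that each colour remains a linear forest. A colour is unavailable for $xy$ only if it has at least two other edges meeting $\{x,y\}$. This excludes at most $t-2$ colours, so a greedy choice succeeds. If $n$ is even, start with an empty matching.

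Suppose $K_m$ has been coloured, and put $r=n-m$. We maintain that each colour has at most $r$ paths, counting isolated vertices, and that the matching misses at most $r$ vertices. This holds for $m=t$. Each vertex lacks exactly $r$ edge-ends in total.

Let $r\ge2$. For every missing edge-end, send a flow of $1/r$ from its vertex to the relevant path and on to that colour, or to the matching. Each vertex sends $1$, each path carries $2/r\le1$, and a colour with $p$ paths receives $2p/r\le2$. By integrality of flows, all of these amounts can be rounded up or down simultaneously. This colours the edges to a new vertex, and creates no cycle.

A colour receiving $d$ edges now has $p+1-d$ paths. This is at most $r-1$, because $d=2$ if $p=r$ and $d\ge1$ if $p=r-1$. The matching receives at most one edge. It receives one if it missed $r$ vertices, and otherwise, by parity, it missed at most $r-2$. So both conditions persist. When $r=1$, the last vertex closes each path and completes the matching.
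\end{proof}

\section{The base decomposition}

From now on $n>2000$, so that $t\ge1000$. We use two small \emph{gadgets}. Each consists of a \emph{main path} in one colour and a spine in another, and each contains a switch using the first and last edges of its main path.
\begin{itemize}
\item A \emph{link} has main path $x_0x_1x_2x_3x_4$ and spine $x_0x_3x_1x_4$.
\item A \emph{rotor} has main path $x_0x_1x_2x_3$ and spine $x_1x_3x_0x_2$.
\end{itemize}

By Lemma~\ref{lift}, a cell on a link joins the sheets of the middle two of its four tokens.

Rotors serve to rearrange tokens. In a cell on a rotor, a flip changes the path of each of the two colours from the form $abcd$ to $acbd$. It therefore preserves a Hamilton decomposition. Suppose the blank starts at $a$, with tokens $p_1,p_2,p_3$ at $b,c,d$. Crossing the old path leaves $p_1,p_2,p_3$ at $a,b,c$, whereas crossing the new path leaves $p_2,p_3,p_1$ there. So the flip has the effect
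\begin{equation}\label{rot}
(p_1,p_2,p_3)\longmapsto(p_2,p_3,p_1).
\end{equation}

A \emph{pipe} consists of seven vertex-disjoint gadgets in the order
$$\text{link, rotor, link, rotor, link, rotor, link,}$$
with consecutive main paths joined by single edges. It has $32$ vertices. Let $F$ be obtained by joining two pipes end to end with a path of ten edges. Then $F$ consists of one path on $73$ vertices, together with $14$ vertex-disjoint spines. It has $114$ edges.

\begin{lemma}\label{base}
There is a Hamilton decomposition of $K_n$ with colours $i\in\Z_t$, containing edge-disjoint copies $F_i$ of $F$, such that the long path of $F_i$ has colour $i$ and its spines have colour $i+1$.
\end{lemma}

\begin{proof}
We place $F$ in $\Z_t$ so that no two vertices differ by $0$ or $\pm1$, and so that the $228$ signed differences of its edges are distinct. Place the vertices in their order along the long path. Each has at most three earlier neighbours. At most $3\cdot72$ positions are too close to an earlier vertex, at most $3\cdot228$ repeat an earlier difference, and at most $9$ make two new signed differences equal. Since $909<t$, a position is always available.

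The translates $F_i=F+i$ are edge-disjoint, and $F_i$ is vertex-disjoint from $F_{i-1}$. So the long path of $F_i$ and the spines of $F_{i-1}$ form a linear forest. Now apply Lemma~\ref{extend}.
\end{proof}

Fix this decomposition, and orient each cycle along its long path. The gadgets in $F_i$ are the gadgets \emph{of} colour $i$. The \emph{base colour} of an edge of $Y_j$ is the colour of its image in $K_n$.

\section{Labelling the tokens}

Fix a site $\infty$. For $j\le n-2$, call an edge of $Y_j$ \emph{special} if token $n-1$ is at $\infty$ in both of its ends. Our first step recolours only special edges.

\begin{prop}\label{start}
There is a Hamilton decomposition of $Y_{n-3}$ in which every non-special edge has its base colour.
\end{prop}

\begin{proof}
Lift the base decomposition to $Y_{n-2}$, using Lemma~\ref{firstlift}. The special edges form the cell on $V\setminus\{\infty\}$. Each colour crosses this cell in one Hamilton path $\pi$. The pairs of ends of these paths are disjoint. They cover the cell, except that for even $n$ they omit the site $\infty'$ matched to $\infty$. For an end $v$, let $f(v)$ be its neighbour on its own path.

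We replace these paths by Walecki paths. Order the pairs of ends greedily as $E_0,\dots,E_{t-1}$, so that $f(E_i)\cap E_{i+1}=\emptyset$ for $0\le i\le t-4$. Number the two sites in $E_i$ as $i$ and $i+t$, in a way to be chosen later. Give $W_i$ the colour whose ends are $E_i$. If $n$ is even, subdivide the middle edge of every $W_i$ by $\infty'$, and put the former middle edges in the matching. Every colour keeps its ends, so we still have a Hamilton decomposition of $Y_{n-2}$.

Let $a,b,c,d$ be the four middle vertices of $W_0$ before subdivision. Then $\{a,c\}=\{h,h+1\}$ and $\{b,d\}=\{h+t,h+t+1\}$ for some $h\not\equiv0\pmod t$. These are the first and last edges of another Walecki path. By translation, every colour has a switch as in Lemma~\ref{lift}, and these $t$ switches are edge-disjoint.

Fix a colour, with old path $\pi$ and new path $x_0\cdots x_m$, where $m=n-2$. Name each plain token by its site when the blank is at $x_0$. Lemma~\ref{lift} connects the sheets within each of the sets
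$$H=\{x_2,\dots,x_t\}\quad\text{and}\quad H'=\{x_{t+1},\dots,x_{m-1}\}.$$
A trip around the old Hamilton cycle returned every token to its site. Hence a trip around the new one permutes the tokens by
$$g(x_i)=\text{the successor of $x_{i-1}$ on $\pi$}.$$
The sheets of $x_i$ and $g(x_i)$ lie on the same cycle. We claim that all sheets are connected provided that
\begin{enumerate}
\item[(a)] $x_1\ne f(x_0)$ and $x_{m-1}\ne f(x_m)$; and
\item[(b)] $K=\{x_0,\dots,x_{t-1}\}$ is not the vertex set of a union of at most three subpaths of $\pi$.
\end{enumerate}
Let $U$ be the connected class containing $H$, so that $g(U)=U$. If $U$ misses $H'$, then $U\subseteq\{x_1,\dots,x_t,x_m\}$. The predecessor on $\pi$ of each member of $U$ then lies in $K\cup\{x_{m-1}\}$. So a maximal subpath of $\pi$ within $K$ can start only at $x_0$, at $x_1$, or just after $x_{m-1}$. This contradicts (b), and thus $H\cup H'\subseteq U$. By (a), $g(x_1)=f(x_0)$ is neither $x_1$ nor $x_m$, and $g(x_m)\ne x_m$. Therefore $U$ also contains $x_1$ and $x_m$, as claimed.

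It remains to choose the numbering. Condition (a) holds for all colours exactly when $f(v)\ne v+1$ for all $v\in\Z_{2t}$. There are two bijections $E_i\to E_{i+1}$, with indices modulo $t$. Since $f$ is injective on $E_i$, at least one of them disagrees with $f$ everywhere, and both do for $i\le t-4$. A system of such bijections whose composite exchanges the two sites of $E_0$ is the map $v\mapsto v+1$ for exactly two numberings. So at least $2^{t-3}$ numberings satisfy (a).

For a given colour, the set $K$ determines the numbering up to adding $t$. There are at most $n^6$ unions of at most three subpaths of $\pi$. Hence at most $2tn^6<2^{t-3}$ numberings violate (b) for some colour. Choose a numbering satisfying both conditions, and apply Lemma~\ref{merge}.
\end{proof}

The later steps take place on cycles chosen so as not to interfere with one another. For a colour $A$ and $4\le j\le n-3$, let $C_j(A)$ be the cycle of $Y_j$ over the base cycle $A$ whose reading is
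\begin{equation}\label{reading}
j+1,\quad \underbrace{n-1,\ n-2,\ \dots,\ j+2}_{\text{decreasing}},\quad \text{then the $j$ plain tokens}.
\end{equation}
For $j=n-3$ the labelled part is $n-2,\,n-1$. Thus tokens $n-1$ and $n-2$ are always consecutive. It follows that
\begin{itemize}
\item[$(\ast)$] on any edge of $C_j(A)$ which moves neither $n-1$ nor $n-2$, these two tokens occupy adjacent sites of the base cycle $A$.
\end{itemize}

A cell of $Y_j$ on a gadget of $A$ is \emph{active} if its main path lies on $C_j(A)$. The edges of its main path and spine are also called active. An edge of $Y_j$ is \emph{old} if it lies over an active edge of $Y_i$ for some $i$ with $j<i\le n-3$.

\begin{lemma}\label{apart}
Let $4\le j\le n-3$. No active edge of $Y_j$ is old. No edge of $C_j(A)$ is old, or lies on the spine of an active cell.
\end{lemma}

\begin{proof}
Let $i>j$. The token just before $n-1$ is $j+1$ on $C_j(A)$, and it is $i+1$ on $C_i(A)$. So no vertex of $C_j(A)$ lies over a vertex of $C_i(A)$. Since the gadgets in $K_n$ are edge-disjoint, this proves the first statement. It also shows that no edge of $C_j(A)$ lies over the main path of an active cell of $Y_i$.

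Suppose an edge of $C_j(A)$ lies on, or over, the spine of an active cell. That cell is on a gadget of some colour $A'\ne A$, and the edge moves neither $n-1$ nor $n-2$. By $(\ast)$, the sites of these tokens are adjacent on both $A$ and $A'$. This is impossible, as the base cycles are edge-disjoint.
\end{proof}

\begin{prop}\label{tower}
For $3\le j\le n-3$, there is a Hamilton decomposition of $Y_j$ in which every edge that is neither special nor old has its base colour.
\end{prop}

\begin{proof}
The case $j=n-3$ is Proposition~\ref{start}. Given such a decomposition of $Y_j$ with $j\ge4$, we construct one of $Y_{j-1}$.

Fix a colour $A$. The special edges of $C_j(A)$ form a path; let $P$ be the complementary path. By Lemma~\ref{apart}, all of $P$ has colour $A$, and every active cell whose main path lies on $P$ has its base colours on both main path and spine. The same lemma shows that flipping active rotors of other colours does not affect $P$.

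Number the plain positions in \eqref{reading} as \emph{slots} $1,\dots,j$. Let $p_s$ be the token in slot $s$ at the start of $P$. During a trip around $C_j(A)$, each slot moves once around the base cycle $A$. During $P$ it crosses, in order, all but one edge of $A$, and consecutive slots miss consecutive edges. The two pipes of $A$ are at least ten edges apart in both directions. Hence any set of at most nine consecutive slots passes completely through one of the pipes during $P$.

When four consecutive slots pass through a link, they determine an active cell, and Lemma~\ref{lift} joins the sheets of the middle two tokens. We write $p\sim q$ for such a join. When three consecutive slots pass through a rotor, we may flip the corresponding cell, which permutes their tokens as in \eqref{rot}. We call this \emph{rotating} those slots. Sheets are taken with respect to $P$ after these flips.

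\smallskip
{\sc Case 1}: $j\le9$. All slots pass through one pipe. Its first link gives $p_2\sim p_3\sim\dots\sim p_{j-1}$. Rotate slots $1,2,3$ at the first rotor, so that the second link gives $p_3\sim p_1$. Rotate them again at the second rotor, so that the third link gives $p_1\sim p_2$. At the third rotor, rotate the last three slots. This moves $p_j$ to slot $j-1$, and the fourth link joins it to another token.

\smallskip
{\sc Case 2}: $j\ge10$. Slots $1,\dots,5$ pass through some pipe. Its first link gives $p_2\sim p_3\sim p_4$. Rotate slots $1,2,3$ at its first rotor, so that the next link gives $p_3\sim p_1$. Likewise, the last five slots pass through some pipe, whose first link gives $p_{j-3}\sim p_{j-2}\sim p_{j-1}$. Rotate the last three slots at its first rotor, so that the next link gives $p_{j-1}\sim p_j$. Slots $4,\dots,j-3$ are never rotated, and any four consecutive slots pass through a link. Thus $p_4\sim p_5\sim\dots\sim p_{j-3}$.

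\smallskip
In both cases the $j$ sheets are connected. Make these rotor flips for every colour. The result is a Hamilton decomposition of $Y_j$, which we lift to $Y_{j-1}$. The switches found above are edge-disjoint, since they come from different gadgets or from different cells on one gadget. So Lemma~\ref{merge} applies. Every edge recoloured in this step lies over an active edge of $Y_j$, and is therefore old in $Y_{j-1}$.
\end{proof}

\begin{ex}\label{four}
For $j=4$, the tokens reach the four links in the orders
$$p_1p_2p_3p_4,\qquad p_2p_3p_1p_4,\qquad p_3p_1p_2p_4,\qquad p_3p_2p_4p_1.$$
The joins form a triangle on $p_1,p_2,p_3$, together with $p_2\sim p_4$.
\end{ex}

The triangle is more than connectivity requires, but it is needed for parity when $t$ is odd. An \emph{alternation} of an even cycle assigns the values $0$ and $1$ alternately to its edges. In a Hamilton decomposition of a graph of even order, a switch for $A$ is \emph{odd} if its two edges of colour $A$ get different values in an alternation of $A$. Note that $Y_3$ and $Y_4$ have even order.

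\begin{lemma}\label{odd}
In the decomposition of $Y_3$ constructed above, every colour has an odd switch lying over one of its links.
\end{lemma}

\begin{proof}
Take an alternation of the cycle $A$ in $Y_4$, after the rotor flips, and lift it to a function $\phi$ on the cycles over $A$. We follow this function through the flips of Lemma~\ref{merge}. When two cycles are to be merged, first complement the values on one of them, if necessary, so that the two edges being removed agree. Edges removed earlier from that cycle are complemented with it. The two new edges receive the common value. A flip with helper $A$ replaces a path of length three by another, and needs no change of values elsewhere.

We finish with an alternation $\psi$ of the Hamilton cycle $A$ in $Y_3$, extended to the edges removed by merges. Away from spines, $\psi-\phi$ is constant modulo $2$ on each original lifted cycle, and hence on each sheet. Two of the sheets $p_1,p_2,p_3$ in Example~\ref{four} have the same constant. The switch joining them has edges over $x_0x_1$ and $x_3x_4$, on which $\phi$ differs. So $\psi$ also differs on these edges. This switch was therefore not flipped, and it is odd.
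\end{proof}

\section{The last three tokens}

\subsection{Voltages}

Label the three remaining tokens $1,2,3$. The symmetric group on these labels acts freely on $\Sigma_n$, with quotient $Y_3$. We identify its alternating subgroup with $\Z_3$. Every move is a transposition, so $\Sigma_n$ is bipartite according to the sign of a placement.

Lift an oriented closed walk of even length from $Y_3$ to $\Sigma_n$. The ends of the lift differ by an element of $\Z_3$, its \emph{voltage}. We use the standard fact that a cycle lifts to a single cycle in a threefold cover when it permutes the three points of a fibre cyclically; compare the Factor Group Lemma in \cite{WG}.

Call a cell of $Y_3$ on a rotor \emph{fresh} if its six edges have their base colours. A cell on a rotor of $A$ is fresh whenever token $n-1$ is not at $\infty$ and the sites of $n-1,n-2$ are not adjacent on $A$; this follows from $(\ast)$ and Proposition~\ref{tower}. In particular, each rotor has at least eleven fresh cells.

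Group the colours into pairs $(0,1),(2,3),\dots$, leaving colour $t-1$ alone if $t$ is odd. A rotor of colour $i$ involves exactly the colours $i$ and $i+1$.

\begin{prop}\label{two}
The graph $Y_2$ has a Hamilton decomposition.
\end{prop}

\begin{proof}
It suffices to make the voltage of every colour in $Y_3$ nonzero. By \eqref{rot}, flipping a fresh cell changes the voltages of its two colours by some $(\epsilon,\delta)\in\{1,-1\}^2$. These changes add, since $\Z_3$ is abelian.

If colour $t-1$ is alone and has voltage zero, flip a fresh cell on one of its rotors. Next, for each pair $(i,i+1)$, take five fresh cells on a rotor of colour $i$. Two of them give the same $(\epsilon,\delta)$, and we may flip none, one or both of these two. Each colour of the pair has voltage zero for exactly one of the three choices. So some choice suits both.
\end{proof}

\subsection{Star graphs}

\begin{thm}\label{main}
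For all $n>2000$ and $1\le k\le n-1$, the graph $S_{n,k}$ has a Hamilton decomposition. In particular, so does the star graph $\Sigma_n$.
\end{thm}

\begin{proof}
By Lemma~\ref{firstlift} and Propositions~\ref{tower} and~\ref{two}, only $\Sigma_n$ remains. Let $\widetilde Y=\Sigma_n/\Z_3$. This is the bipartite double cover of $Y_3$: each vertex $v$ has lifts $v_0,v_1$ of opposite signs. Each Hamilton cycle of $Y_3$ has even length, and so lifts to two cycles. We first merge these.

Consider a switch in $Y_3$ with spine $abcd$. A \emph{half flip} exchanges the colours on just one lifted $4$-cycle, namely $a_0b_1d_0c_1$. The helper loses $a_0b_1$ and $c_1d_0$, which lie on different cycles. It becomes a Hamilton cycle of $\widetilde Y$ containing the paths $a_0c_1b_0a_1$ and $d_0b_1c_0d_1$. This cycle runs forward along one of the two old cycles and backward along the other. In a rotor, the main path is also the spine of a switch on the same $4$-cycle, so a half flip has this effect on both colours.

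For each pair $(i,i+1)$, reserve six fresh cells on a rotor of colour $i$, and make a half flip in one of them. If $t$ is even, we have a Hamilton decomposition of $\widetilde Y$.

Suppose $t$ is odd. Take an odd switch $\omega$ for colour $t-2$ from Lemma~\ref{odd}; its helper is $t-1$. Its two edges $e,e'$ of colour $t-2$ divide that cycle of $Y_3$ into two arcs. Since eleven fresh cells are available, we may choose the six cells for the pair $(t-3,t-2)$ with their spines on the same arc. Now also make a half flip at $\omega$. This merges the two cycles of colour $t-1$.

We check that colour $t-2$ remains Hamiltonian. Its first half flip removed two edges of equal value, so an alternation lifted from $Y_3$ extends to the merged cycle. Write the spine of $\omega$ as $abcd$. The edges $a_0c_1$ and $b_1d_0$ have different values, and $\widetilde Y$ is bipartite. So the merged cycle can be oriented to traverse them as $a_0\to c_1$ and $b_1\to d_0$. Replacing them by $a_0b_1$ and $c_1d_0$ just reverses a segment.

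For each of the other five reserved cells of this pair, the two lifts of the spine are joined along the merged cycle by a path avoiding all lifts of $e$ and $e'$. This path passes through the first half flip, which lies on the same arc. So both lifts are reversed, or neither is.

In all cases we now have a Hamilton decomposition of $\widetilde Y$. For each pair there remain five cells in which both colours traverse the two lifts of their path in opposite directions. A lone colour $t-1$ has this property in every fresh cell on its rotors.

It remains to make all voltages nonzero for the cover $\Sigma_n\to\widetilde Y$. In one of these cells, flip both lifted $4$-cycles. For either colour, paths $a_0b_1c_0d_1$ and $a_1b_0c_1d_0$ become $a_0c_1b_0d_1$ and $a_1c_0b_1d_0$. So the decomposition remains Hamiltonian. By \eqref{rot}, each new path differs from the old one by a cyclic permutation of the three tokens. The placements $a_0$ and $a_1$ differ by an odd permutation of these tokens. Hence the two changes, measured from $a$ to $d$, are opposite nonzero elements of $\Z_3$. As the paths are traversed in opposite directions, the total change is $\pm2\ne0$.

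The argument of Proposition~\ref{two} now makes every voltage nonzero. Each colour then lifts to a Hamilton cycle of $\Sigma_n$.
\end{proof}

\subsection{Summary}

Table~\ref{status} records the state of the problem. We have not tried to optimize the bound on $n$. It comes from the greedy placement in Lemma~\ref{base}; the only other sizeable requirement is $2tn^6<2^{t-3}$ in Proposition~\ref{start}. A more economical base decomposition would lower the bound. The smallest orders need a different construction, since a Hamilton cycle of $K_n$ then has no room for a pipe.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|}
\hline
$n$ & Hamilton decomposition of $\Sigma_n$ & reference\\
\hline
$3,4$ & exists & \cite{KL}\\
$5$ & exists & \cite{HS}\\
$6,\dots,2000$ & ? & \\
$>2000$ & exists & Theorem~\ref{main}\\
\hline
\end{tabular}
\medskip
\caption{Hamilton decompositions of star graphs}
\label{status}
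\end{table}

\end{document}
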